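\documentclass[11pt, oneside]{amsart}

\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^{2}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Negative framings and embeddings into $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McDonald's theorem that infinitely many homology 3-spheres embed smoothly in $S^2\times S^2$ but not in $S^4$. The examples bound handlebodies built on the usual presentation of the binary icosahedral group, with sufficiently negative framings.
\end{abstract}
\maketitle

McDonald \cite{note} settled K3 problem 4.28b \cite{K3} by showing that the homology spheres of \cite{slices}, which do not embed in $S^4$, do embed in $S^2\times S^2$. That proof passes through broken surface diagrams of a spun knot, branched covers of symmetric unions, a computer verification of hyperbolicity, and a Kirby calculus argument for a surgery on the spun Poincar\'e sphere. Using none of these, and no result of either paper, we prove that \emph{infinitely many hyperbolic integer homology 3-spheres embed smoothly in $S^2\times S^2$ but in no homotopy 4-sphere}. All manifolds and embeddings below are smooth.

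Two of our ideas come from McDonald. One is to reach $S^2\times S^2$ by killing a generator of a 2-generator presentation \cite{note}, which we do with Mazur's five-dimensional cancellation trick \cite{Mazur}. The other is to obstruct embeddings in $S^4$ by a definite cobordism and an amalgamated product \cite{slices}, a strategy that builds on Donald \cite{Donald} and Taubes \cite{Taubes}. The simplification lies in how the cobordism is found. We build a homology ball inside a blow-up of $P\times I$, where $P$ is the Poincar\'e sphere, and take its complement. Definiteness is then automatic, and the exceptional spheres determine the fundamental group.

The gauge theory we need is Daemi's refinement of the theorem of Taubes used in \cite{slices}. Orient $P$ as the boundary of the negative definite $E_8$ plumbing.
\begin{itemize}
\item[$(*)$] \emph{If $C$ is a negative definite cobordism from $P$ to $P$ with $b_1(C)=0$, then some representation $\pi_1(C)\to\SU(2)$ is nontrivial on both ends.}
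\end{itemize}
Indeed, Daemi's invariant $\Gamma_P(1)$ is finite by \cite[Theorem 5]{Daemi}, and without such a representation \cite[Theorem 3]{Daemi} gives $\Gamma_P(1)\le \Gamma_P(1)-\eta$ for some $\eta>0$.

\medskip
{\bf Part 1: The examples.}
The fundamental group of $P$ is the binary icosahedral group
\[
G=\langle x,y\mid r_1,r_2\rangle,\qquad r_1=(xy)^2x^{-3},\quad r_2=(xy)^2y^{-5}.
\]
Let $H$ be the oriented 4-dimensional handlebody with a 0-handle and two 1-handles $x,y$. Fix any framed link $L=L_1\cup L_2\subset\partial H$ with $L_i$ representing $r_i$. Lower both framings by $n$ and attach 2-handles along $L$. Call the result $B_n$, and put $Y_n=\partial B_n$. The exponent sums $(-1,2)$ and $(2,-3)$ of the relators form a basis of $\mathbb Z^2$, so $B_n$ is an integer homology ball and $Y_n$ is an integer homology sphere. We will show that $Y_n$ always embeds in $S^2\times S^2$, and that for large $n$ it embeds in no homotopy 4-sphere.

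This is enough to prove the theorem. Every link in a closed orientable 3-manifold is homotopic to one with finite volume hyperbolic complement, by Myers \cite[Theorem 1.1]{Myers} and Thurston's hyperbolization, so we may choose $L$ to be such a link. By hyperbolic Dehn surgery \cite[Theorems 5.8.2 and 6.5.6]{Thurston}, the $Y_n$ are then hyperbolic for large $n$, with volumes that converge to that of $\partial H\setminus L$ and are strictly smaller than it. They therefore fall into infinitely many diffeomorphism types.

\medskip
{\bf Part 2: Every $Y_n$ embeds in $S^2\times S^2$.}
The homology ball $B_n$ is spin. Attach one more 2-handle along a curve in $\partial H\setminus L$ representing $y$, framed so that the spin structure extends, and call the result $N$. The 2-handles of the 5-manifold $N\times I$ are attached along circles in a 4-manifold, where homotopic circles are isotopic. Hence the new 2-handle cancels the 1-handle $y$. Setting $y=1$ turns $r_1$ into $x^{-1}$, so the 2-handle along $L_1$ then cancels the 1-handle $x$. What remains is a 5-ball with one 2-handle, that is, a $D^3$-bundle over $S^2$. This bundle is spin, hence trivial. Thus
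\[
Y_n\subset N\times\{0\}\subset\partial(N\times I)\cong S^2\times S^2 .
\]

\medskip
{\bf Part 3: For large $n$, $B_n$ lies in a blow-up of $P\times I$.}
Embed $H$ in the interior of $P\times I$, preserving orientation, as a neighborhood of two based loops representing $x,y\in G$. By general position, removing $\Int H$ does not change the fundamental group. So $L_1$ and $L_2$ bound properly immersed discs $D_1$ and $D_2$ in $(P\times I)\setminus\Int H$, and we may assume that $D_1\cup D_2$ has only transverse double points. Near each double point, choose complex coordinates compatible with the orientation of $P\times I$ in which the two sheets are the axes, and blow up. The proper transforms, still denoted $D_i$, are disjoint and embedded, and each induces a framing on its boundary $L_i$.

Take any $n$ so large that the two framings defining $B_n$ are strictly lower than these. Blowing up a further interior point of $D_i$ lowers its framing by one, and creates a sphere that meets $D_1\cup D_2$ transversely in a single point, which lies on $D_i$. Do this until the framings agree with those of $B_n$; this takes at least one blow-up on each disc. The union of $H$ with tubular neighborhoods of the discs is now a copy of $B_n$ in the interior of
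\[
Z=(P\times I)\mathbin{\#}k\,\CPbar
\]
for some $k$. Let $W=Z\setminus\Int B_n$.

We recover $Z\setminus\Int H$ from $W$ by attaching 2-handles along the meridians of $D_1$ and $D_2$. These meridians already bound discs in $W$, namely punctured exceptional spheres. Hence inclusion induces an isomorphism $\pi_1(W)\cong\pi_1(Z)=G$. It follows that $\pi_1(P\times\{0\})\to\pi_1(W)$ is an isomorphism. It also follows that $\pi_1(Y_n)\to\pi_1(W)$ is onto, because the generators $x$ and $y$ are represented by loops in $\partial H\setminus L$, and so by loops in $Y_n$.

\medskip
{\bf Part 4: For such $n$, $Y_n$ embeds in no homotopy 4-sphere.}
Suppose that $Y_n$ embeds in a homotopy 4-sphere $S$. By Mayer--Vietoris, it splits $S$ into two integer homology balls $X_1$ and $X_2$. Orient each so that $\partial X_i=\partial B_n$, and put $C_i=W\cup_{Y_n}X_i$. Replacing one homology ball by another changes neither $H_1$ nor the intersection form. So $C_i$, like $Z$, is a negative definite cobordism from $P$ to $P$ with $b_1=0$.

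By $(*)$, there is a representation $\pi_1(C_i)\to\SU(2)$ that is nontrivial on $\pi_1(W)=G$. It must be faithful on $G$: the only proper nontrivial quotient of $G$ is $A_5$, which has fifteen involutions, while $\SU(2)$ has just one. Therefore $\pi_1(W)$ injects into both $\pi_1(C_1)$ and $\pi_1(C_2)$. By van Kampen's theorem and the normal form theorem for amalgamated products \cite[Theorem IV.2.6]{LS}, it then injects into
\[
\pi_1(C_1)*_{\pi_1(W)}\pi_1(C_2)=\pi_1(W\cup_{Y_n}S).
\]
But every element of $\pi_1(W)$ is represented by a loop in $Y_n$, and every such loop contracts in $S$. Since $G\neq1$, this is a contradiction.\qed

\end{document}
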